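# Short proofs of the robustness of expanders and of linear cover time for time-biased walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olesker-Taylor, Sauerwald and Sylvester proved that a bounded-degree regular expander keeps a constant spectral gap under any edge weighting in which adjacent edges have nearly equal weights. They deduced that a slightly biased random walk can cover such a graph in linear time. We give short proofs of both theorems, with stronger conclusions. Robustness follows by integrating one counting inequality. The cover time bound needs no mixing estimate, and its constant improves from $10^{10}d^{100/\gamma}$ to $O(1/\gamma)$, independently of the degree $d$.

## 1. Introduction

### Notation and standard facts

Throughout, $G=(V,E)$ is a connected simple graph with $n\ge 3$ vertices and maximum degree $d$, so $d\ge2$. Logarithms are natural unless a base is shown. The simple random walk has transition matrix $P$, stationary distribution $\pi$ and spectral gap $\gamma=1-\lambda_2(P)\in(0,2]$. The *vertex expansion* is
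$$\Psi=\min_{0<|S|\le n/2}\frac{|\{y\notin S: y\text{ has a neighbour in }S\}|}{|S|}\in(0,2].$$

A weighting $w:E\to(0,\infty)$ is *$\beta$-Lipschitz* if $w(e)\le\beta w(e')$ whenever $e$ and $e'$ share a vertex. Put $w(x)=\sum_{y\sim x}w(xy)$ and $w(S)=\sum_{x\in S}w(x)$, and let $w(S,S^c)$ be the total weight of the edges leaving $S$. The chain $P_w(x,y)=w(xy)/w(x)$ is reversible, with stationary distribution $\pi_w(x)=w(x)/w(V)$. We write $\gamma_w$ for its spectral gap and
$$\Phi_w=\min_{\varnothing\ne S\ne V}\frac{w(S,S^c)}{\min\{w(S),w(S^c)\}}$$
for its conductance. We use the Cheeger and Poincaré inequalities [8, Chapter 13]:
$$\Phi_w^2/2\le\gamma_w\le2\Phi_w,\qquad \gamma_w\operatorname{Var}_{\pi_w}(f)\le\langle f,(I-P_w)f\rangle_{\pi_w}.$$
To compare constants we use
$$d/x\le d^{3/x}\qquad(0<x\le 2),\tag{1}$$
which holds because $d\le d^{2/x}$ and $1/x\le 2^{1/x}$.

In the *$\varepsilon$-time-biased walk* [1, 7], each step goes to a uniform neighbour with probability $1-\varepsilon$. Otherwise a controller, who knows the history, chooses the neighbour. Thus the controller can run $P_w$ whenever $P_w\ge(1-\varepsilon)P$ entrywise. Let $t_{\rm cov}^\varepsilon$ be the expected cover time under the best strategy from the worst starting vertex. It is non-increasing in $\varepsilon$. We set $1/0=\infty$.

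### Known results

The two main theorems of Olesker-Taylor, Sauerwald and Sylvester are the following.

**Theorem A** ([10, Theorems 3.1 and 1.1]). *Let $G$ be $d$-regular and let $w$ be $\beta$-Lipschitz.*

1. *If $0<\psi\le\Psi$, $K=\lceil 2/\log(1+\psi)\rceil$ and $\beta\le e^{1/(2K)}$, then $\gamma_w\ge10^{-8}d^{-4K}$.*
2. *If $\beta\le1+\gamma/32$, then $\gamma_w\ge10^{-8}d^{-16/\gamma}$.*

Theorem 3.1 of [10] also asserts a conductance bound for $P_w^{2K}$. That assertion is false for bipartite graphs, and we prove a corrected form in Section 2.

**Theorem B** ([10, Theorems 4.5 and 1.3]). *Let $G$ be $d$-regular and let $n$ be large. Then $t_{\rm cov}^\varepsilon\le Cn\min\{1/\varepsilon,\log n\}$, with $C=10^{10}d^{50/\Psi}$ if $\varepsilon\le1-e^{-\Psi/32}$, and with $C=10^{10}d^{100/\gamma}$ if $\varepsilon\le\gamma/128$.*

For bounded-degree regular expanders and fixed $\varepsilon>0$, Theorem B improved the $O(n\log\log n)$ bound of Haslegrave, Sauerwald and Sylvester [7]. Bukh and Dubroff [2] have since proved an $n^{1+o(1)}$ bound for all bounded-degree graphs; see also [12]. I know of no proof of Theorem A or B other than those in [10].

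### What is new

None of the following theorems assumes regularity.

**Theorem 1.** *If $w$ is $\beta$-Lipschitz, then*
$$\Phi_w\ge\frac{1+\Psi-\beta}{\beta d}.$$

**Theorem 2.** *We have $\gamma_w\ge\gamma/4$ in each of these cases:*

* *(a) $w$ is $\beta$-Lipschitz with $\beta\le1+\sqrt{\gamma/2}$;*
* *(b) $P_w\ge(1-\varepsilon)P$ with $0\le\varepsilon\le\gamma/16$.*

**Theorem 3.** *Let $r$ be the ratio of the maximum degree to the minimum degree. If $0\le\varepsilon\le\gamma/16$, then*
$$t_{\rm cov}^\varepsilon\le\frac{64\,rn}{\gamma}\,\min\{1/\varepsilon,\ \log_2 n\}.$$

Theorem 1 implies Theorem A, and Section 2 contains the entire proof. The proof in [10] passes to a $2K$-step chain, sorts vertices into buckets by stationary mass, and recursively selects representative runs of buckets, using six lemmas. Inequality (2) below replaces all of this.

Theorem 3 implies Theorem B. The proof in [10] uses Theorem A, a diameter bound, pointwise bounds on $\pi_w$, alternating epochs for mixing and covering, and estimates on returns. We avoid mixing altogether by biasing the walk towards its current position as well as towards the unvisited vertices.

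Theorem 2(a) gives a bound free of the degree, as sought in [10, Open Problem 1], when expansion is measured by $\gamma$. Theorem 3 extends linear cover time to irregular bounded-degree expanders, and to regular graphs of any degree whose gap is bounded below.

Section 5 gives a short proof of the two remaining theorems of [10], which limit what the controller can do.

## 2. Proof of Theorems 1 and A

**Proof of Theorem 1.** We may assume $\beta<1+\Psi$. Let $m(x)$ be the least weight of an edge at $x$, so that $w(x)\le\beta d\,m(x)$. Fix $S$ with $|S|\le n/2$. For $t>0$ let
$$S_t=\{x\in S:m(x)>t\},$$
and let $c(t)$ be the number of edges of weight greater than $t$ that leave $S$.

At least $(1+\Psi)|S_t|$ vertices lie in $S_t$ or are adjacent to it. Each such vertex $y$ lies on an edge that meets $S_t$, and this edge has weight greater than $t$. If $y\in S$, the Lipschitz condition gives $y\in S_{t/\beta}$. If $y\notin S$, the edge is counted by $c(t)$, and different such $y$ give different edges. Hence
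$$(1+\Psi)\,|S_t|\le|S_{t/\beta}|+c(t).\tag{2}$$
Integrate over $t\in(0,\infty)$. With $m(S)=\sum_{x\in S}m(x)$, this gives
$$(1+\Psi)\,m(S)\le\beta\, m(S)+w(S,S^c).$$
Therefore $w(S,S^c)\ge(1+\Psi-\beta)\,w(S)/(\beta d)$. Every cut has a side with at most $n/2$ vertices, so the theorem follows. ∎

**Proof of Theorem A.** If $\beta\le1+\Psi/4$, then $\beta\le3/2$, so Theorem 1 and Cheeger's inequality give
$$\Phi_w\ge\frac{\Psi}{2d},\qquad\gamma_w\ge\frac{\Psi^2}{8d^2}.\tag{3}$$

In case 1, $\beta\le(1+\psi)^{1/4}\le1+\Psi/4$ and $K\ge2/\Psi$. Hence $\Phi_w\ge1/(Kd)\ge d^{-K}$ and $\gamma_w\ge d^{-2K}/2$.

In case 2, regularity implies that $\Psi$ is at least the conductance of $P$, so $\Psi\ge\gamma/2$. Thus (3) applies, and (1) gives $\gamma_w\ge\gamma^2/(32d^2)\ge d^{-6/\gamma}/32$. ∎

**The $2K$-step chain.** In case 1, [10, Theorem 3.1] also states that $P_w^{2K}$ has conductance at least $d^{-2K}/4000$. If $G$ is bipartite, each colour class has mass $1/2$ and is closed under $P_w^{2K}$, so this conductance is $0$.

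The statement is true for the lazy chain $L=(I+P_w)/2$. Its spectrum lies in $[0,1]$, so the stationary flow out of any set $S$ satisfies
$$\langle 1_S,(I-L^{2K})1_S\rangle_{\pi_w}\ge\langle 1_S,(I-L)1_S\rangle_{\pi_w}.$$
Hence $L^{2K}$ has conductance at least $\Phi_w/2\ge d^{-K}/2$.

**The dependence on $d$.** No bound on $\gamma_w$ in terms of $\Psi$ alone is possible, even for $\beta=1$. Two copies of $K_d$ joined by a perfect matching form a $d$-regular graph with $\Psi=1$ and conductance $1/d$.

## 3. Proof of Theorem 2

Orient the edges arbitrarily. For $Q\in\{P,P_w\}$, define $D_Q:\mathbb R^V\to\mathbb R^E$ by
$$(D_Qf)(xy)=\sqrt{Q(x,y)}\,f(x)-\sqrt{Q(y,x)}\,f(y).$$
Then $D_Q^{\mathsf T}D_Q=I-A_Q$, where $A_Q(x,y)=\sqrt{Q(x,y)Q(y,x)}$. If $\mu$ is the stationary distribution of $Q$, reversibility gives $A_Q(x,y)=\mu(x)^{1/2}Q(x,y)\mu(y)^{-1/2}$. So $A_Q$ is similar to $Q$. By the Courant–Fischer theorem, with Euclidean norms,
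$$\sqrt{1-\lambda_2(Q)}=\min_{\dim F=2}\ \max_{f\in F,\ \|f\|=1}\|D_Qf\|.$$
Put
$$H^2=\max_x\sum_y\Big(\sqrt{P_w(x,y)}-\sqrt{P(x,y)}\Big)^2.$$
Applying $(a-b)^2\le2a^2+2b^2$ on each edge gives $\|D_{P_w}f-D_Pf\|^2\le2H^2\|f\|^2$. Therefore
$$\big|\sqrt{\gamma_w}-\sqrt\gamma\big|\le\sqrt2\,H.\tag{4}$$

In case (a), $P_w(x,y)/P(x,y)\in[1/\beta,\beta]$ on edges, so $H\le\sqrt\beta-1\le(\beta-1)/2$. In case (b), expanding the square gives $H^2\le2-2\sqrt{1-\varepsilon}\le2\varepsilon$. In both cases $\sqrt2H\le\sqrt\gamma/2$, and (4) gives $\gamma_w\ge\gamma/4$. ∎

## 4. Proof of Theorems 3 and B

We need a weighting that favours a given set, and a standard bound on hitting times.

**Lemma 4.** *For every nonempty $U\subseteq V$ and every $\varepsilon\in[0,1]$, there is a weighting $w$ with $P_w\ge(1-\varepsilon)P$ and*
$$\pi_w(u)\ge\frac{\pi(u)}{(8\pi(U))^{\varepsilon}}\qquad\text{for all }u\in U.$$

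**Proof.** Let $g=\sum_{i\ge0}(2/3)^iP^i1_U$. Then $g>0$ everywhere, $g\ge1$ on $U$, $Pg\le\frac32g$, and $\sum_x\pi(x)g(x)=3\pi(U)$. Set
$$w(xy)=\big(g(x)+g(y)\big)^\varepsilon.$$
By Jensen's inequality,
$$w(x)\le\deg(x)\big(g(x)+Pg(x)\big)^\varepsilon\le\deg(x)\big(\tfrac52g(x)\big)^\varepsilon.\tag{5}$$
Since $w(xy)\ge g(x)^\varepsilon$, we get $P_w\ge(2/5)^\varepsilon P\ge e^{-\varepsilon}P\ge(1-\varepsilon)P$.

Summing (5) and applying Jensen's inequality again gives $w(V)\le2|E|\big(\frac{15}2\pi(U)\big)^\varepsilon$. Finally, $w(u)\ge\deg(u)=2|E|\pi(u)$ for $u\in U$. ∎

**Lemma 5** (standard; cf. [9, Section 3]). *Let $T_v$ be the hitting time of $v$ for $P_w$. If $\pi_w(u),\pi_w(v)\ge p>0$, then $\mathbb E_uT_v\le2/(\gamma_wp)$.*

**Proof.** Let $h(x)=\mathbb E_xT_v$ and $a=\sum_x\pi_w(x)h(x)$. We have $h(v)=0$, and $(I-P_w)h=1$ off $v$. So the Poincaré inequality reads
$$\gamma_w\sum_x\pi_w(x)\big(h(x)-a\big)^2\le a.$$
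The term $x=v$ gives $a\le1/(\gamma_wp)$. The term $x=u$ then gives $|h(u)-a|\le1/(\gamma_wp)$. ∎

**Proof of Theorem 3.** The strategy runs in phases. Suppose a phase starts at $u$ with $k\ge1$ unvisited vertices. Let $U$ consist of these vertices **together with $u$**, so that $|U|\le2k$. Take $w$ from Lemma 4, and run $P_w$ until at least half of the $k$ vertices have been visited. By Theorem 2(b), $\gamma_w\ge\gamma/4$.

Let $M=\max_x\pi(x)\ge1/n$. Every $v\in U$ satisfies
$$\pi_w(v)\ge\frac{M/r}{(16kM)^\varepsilon}\ge\frac1{2rn}\Big(\frac nk\Big)^\varepsilon=:p,$$
where we used $\varepsilon\le1/8$, so that $16^\varepsilon\le2$.

Let $\tau$ be the length of the phase, and measure hitting times from its start. At least half of the $k$ unvisited vertices $v$ have $T_v\ge\tau$. So $\tau$ is at most twice the average of these $k$ hitting times. Given the history before the phase, Lemma 5 yields
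$$\mathbb E\tau\le\frac4{\gamma_wp}\le\frac{32rn}\gamma\Big(\frac kn\Big)^\varepsilon.$$

In phase $j=0,1,\dots$ we have $1\le k\le2^{-j}n$. Hence
$$t_{\rm cov}^\varepsilon\le\frac{32rn}\gamma\sum_{0\le j\le\log_2n}2^{-\varepsilon j}.$$
The sum is at most $1+\log_2n\le2\log_2n$. It is also at most $2/\varepsilon$, since $2^{-\varepsilon}\le1-\varepsilon/2$. ∎

**Proof of Theorem B.** Let $G$ be regular and let $\varepsilon\in[0,1]$. Applying Theorem 3 with the smaller bias $\varepsilon\gamma/16$ gives
$$t_{\rm cov}^\varepsilon\le1024\,\gamma^{-2}\,n\min\{1/\varepsilon,\log n\}.$$
By (1), $\gamma^{-2}\le d^{6/\gamma}$. The conductance of $P$ is at least $\Psi/d$, so Cheeger's inequality and (1) also give $\gamma^{-2}\le4(d/\Psi)^4\le4d^{12/\Psi}$. Both forms of Theorem B follow, for all $n\ge3$. ∎

**Remark.** Taking $U=\{u\}$ in Lemma 4 shows that, in every graph, a time-independent strategy makes the stationary probability of $u$ at least $8^{-\varepsilon}\pi(u)^{1-\varepsilon}$. Azar et al. [1] conjectured the bound $\pi(u)^{1-\varepsilon}$. Haslegrave, Sauerwald and Sylvester [7] showed that this exact form fails in general, and proved it with the loss of a factor $16\,t_{\rm mix}$. Lemma 4 reduces the loss to an absolute constant.

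## 5. Limits on the controller

**Theorem 6.**

*(a) Fix a starting vertex, a strategy and a set $\mathcal S$ of $t$-step trajectories. Let $p$ and $q$ be the probabilities of $\mathcal S$ for the simple and the biased walk respectively. Then, for every $\eta>0$,*
$$q\le\big(1+\varepsilon(d-1)\big)^tp\qquad\text{and}\qquad q^{1+\eta}\le\exp(t\varepsilon d^\eta)\,p^\eta.$$

*(b) For every $C\ge1$ there are $c>0$ and $n_0$ such that $t_{\rm cov}^\varepsilon\ge Cn$ whenever $n\ge n_0$ and $\varepsilon\le c/\log d$.*

For $\varepsilon\le d^{-2\eta}$, the second bound in (a) gives $q\le\exp(t/d^\eta)\,p^{\eta/(1+\eta)}$. So (a) contains [10, Theorem 5.1]. Part (b) is [10, Theorem 1.6], where large $n$ is implicit, with $\log^2d$ improved to $\log d$.

As in [10], part (b) relies on a theorem of Dubroff and Kahn [5]. It states that for every $C'$ there is $\alpha>0$ such that, for large $n$, the simple random walk on any $n$-vertex simple graph covers it within $C'n$ steps with probability at most $e^{-\alpha n}$. We use this theorem nowhere else.

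**Proof.** (a) Let $(X_i)$ be the simple random walk. Let $b_i$ be the distribution the controller would use after the history $X_0,\dots,X_{i-1}$, and put $Z_i=\deg(X_{i-1})\,b_i(X_i)$. Then $0\le Z_i\le d$, and $Z_i$ has conditional mean $1$ given the past. Moreover,
$$q=\mathbb E[\Lambda1_{\mathcal S}],\qquad\text{where}\quad\Lambda=\prod_{i=1}^t(1-\varepsilon+\varepsilon Z_i).$$
The first bound follows from $Z_i\le d$. By convexity,
$$(1-\varepsilon+\varepsilon Z_i)^{1+\eta}\le1-\varepsilon+\varepsilon Z_i^{1+\eta}\le1+\varepsilon d^\eta Z_i.$$
Successive conditioning gives $\mathbb E\Lambda^{1+\eta}\le\exp(t\varepsilon d^\eta)$, and Hölder's inequality gives the second bound.

(b) We may take $C$ to be an integer. Let $\mathcal S$ be the event of covering $G$ within $t=2Cn$ steps, so that $p\le e^{-\alpha n}$ with $\alpha=\alpha(C)>0$. Take $\eta=1/\log d$ and $c=\alpha/(4eC)$. Then (a) gives $q^{1+\eta}\le\exp\big(-\alpha n/(2\log d)\big)$, that is,
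$$q\le\exp\Big(-\frac{\alpha n}{2(1+\log d)}\Big).$$
Since $d<n$, this is at most $1/2$ for large $n$. So every strategy has expected cover time at least $t/2=Cn$. ∎

## Sources of the ideas

Integrating over level sets is the classical co-area argument. The stability of Poincaré and Cheeger inequalities under small log-Lipschitz changes of measure is known in the continuous setting; see Cattiaux and Guillin [3].

The matrix $A_Q$ is the usual symmetrisation of a reversible chain, also known as Szegedy's discriminant [11]. The step leading to (4) is Weyl's inequality for singular values [6]. Chiang [4] applies Weyl's inequality to the gaps of symmetric transition matrices.

The phases that halve the unvisited set, with a new weighting in each phase, come from [10]. Hitting times between target vertices in a reweighted graph are also used in [2]. Both papers use weights that decay exponentially with distance, where Lemma 4 uses a power of a resolvent. Power means were used to boost probabilities in [7], and Hölder's inequality is also the basis of the proof of [10, Theorem 5.1].
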